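# An Efficient Approximation Scheme for Connected Facility Location on Planar and Minor-Free Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An instance of Connected Facility Location consists of an edge-weighted graph, client demands, facilities with opening costs, and a number $M>0$. The task is to open a set $S$ of facilities and to buy a tree $T$ containing $S$, so as to minimize $\mathsf{open}(S)+M\cdot\mathsf{len}(T)+\sum_c \mathsf{dem}(c)\,\mathrm{dist}(c,S)$. The special case where every vertex is a free facility is Single-Sink Rent-or-Buy.

The problem combines Facility Location with Steiner Tree. Each of the two has an approximation scheme on planar graphs, but for their combination only constant factors were known in polynomial time. We give a deterministic $(1+\varepsilon)$-approximation that runs in time $2^{2^{O(1/\varepsilon)}}\cdot n^{O(1)}$ on planar graphs and, more generally, on every graph class that excludes a fixed minor.

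## 1 Introduction

This paper is about Connected Facility Location in planar and minor-free metrics. The input is a connected graph $G$ with positive edge lengths, a *demand* $\mathsf{dem}(c)\ge 0$ at every vertex, a set $F\subseteq V(G)$ of *facilities* with nonnegative *opening costs*, and a number $M>0$. Vertices of positive demand are called *clients*. A solution is a nonempty set $S\subseteq F$ together with a connected subgraph $T$ containing $S$. Its cost is
$$\mathsf{open}(S)+M\cdot \mathsf{len}(T)+\sum_{c}\mathsf{dem}(c)\,\mathrm{dist}(c,S).$$

The objective describes a network with two tiers: users reach concentrators over cheap access lines, and an expensive backbone joins the concentrators. An important special case is Single-Sink Rent-or-Buy, where all demand is routed to a sink and an edge $e$ carrying $x$ units costs $\mathsf{len}(e)\min\{x,M\}$. The first constant-factor approximations are due to Karger and Minkoff [20] and Gupta et al. [18], and they were improved in [24, 19, 13, 16]. The best published ratios we know are $3.19$ for Connected Facility Location [16] and $2.80$ for Rent-or-Buy ([13] combined with [4]). Both problems contain Steiner Tree, so they are APX-hard in general graphs.

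Such networks are laid along streets, which makes planar graphs the first restriction to examine. There, both tiers are well understood in isolation. Borradaile, Klein and Mathieu [2] gave a polynomial-time approximation scheme (PTAS) for Steiner Tree. Cohen-Addad, Pilipczuk and Pilipczuk [10] gave one for Facility Location, with running time $n^{2^{O(\varepsilon^{-2}\log(1/\varepsilon))}}$.

To our knowledge, no PTAS was known for the combined problem on planar graphs, even without opening costs. The scheme of Eisenbrand et al. [13] requires the total demand to be $O(M)$. The spanner of [2] is built around a known set of terminals, whereas here choosing the terminals is part of the problem. The decomposition of [10] uses that each decision has only local effects, and connectivity is a global constraint. One can also embed the graph into polylogarithmic treewidth [9], and Le [22] has recently reached treewidth $O(\varepsilon^{-1}\log n)$ for planar graphs. However, the natural dynamic program stores a distance for each vertex of a bag, so this route takes superpolynomial time.

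We give an approximation scheme for the combined problem. It is efficient, meaning that the degree of the polynomial does not depend on $\varepsilon$, and it needs only an excluded minor. Throughout, $h\ge5$ is fixed and hidden constants may depend on it. Planar graphs are covered by $h=5$.

**Theorem 1.** *There is a deterministic algorithm that, for an instance $I$ of Connected Facility Location on a $K_h$-minor-free graph and $\varepsilon\in(0,1)$, finds a $(1+\varepsilon)$-approximate solution in time $2^{2^{O(1/\varepsilon)}}\cdot|I|^{O(1)}$. The same holds if a prescribed facility must be opened.*

One consequence concerns the application that motivated [18]. In Asymmetric Tree VPN Design, each vertex $v$ may send $b^+(v)$ and receive $b^-(v)$ units of traffic. We must choose a tree through the vertices with nonzero bounds, and reserve enough capacity on it for every traffic matrix within the bounds. Each edge costs its length times its capacity.

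**Corollary 2.** *On $K_h$-minor-free graphs, Single-Sink Rent-or-Buy and Asymmetric Tree VPN Design have approximation schemes with the running time of Theorem 1.*

We do not treat general concave (buy-at-bulk) edge costs, or a hard bound on the number of open facilities.

Let us outline the proof. Its starting point is the key idea of [10]: apply Baker's shifting [1] to the *magnitudes* of local costs, and let each range of magnitudes regard all smaller ones as free facilities. As the measure of local cost we use a 1-Lipschitz function $r$, the *radius*. An optimum solution has an open facility within distance $r(v)$ of every vertex $v$, and $\sum_c\mathsf{dem}(c)r(c)=O(\mathsf{OPT})$.

The new point is that the same layering also splits the tree. We cut the graph along the level sets $r=t_j$, for a sparse random geometric sequence $t_0<t_1<\cdots$. A component of $\{r\le t_j\}$, called a *basin*, may have a huge diameter. Still, open facilities are $t_j$-dense in it, so a forest inside it can be made connected with length $2t_j$ per component. Global connectivity can therefore be replaced by a fixed price per component. Since $r$ is Lipschitz, the optimum tree rarely crosses the chosen levels, and it pays little for this. The instance thus falls into independent *capped* instances, each with a bounded range of relevant distances. This reduction, given in Section 2, works in every graph. Section 3 uses the excluded minor to solve capped instances by dynamic programming.

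## 2 Reducing to a constant range of radii

**Setup.** We solve the rooted problem, in which a facility $s$ must be opened. The unrooted problem follows by trying every $s$. All solutions pay for $s$, so we may set $\mathsf{open}(s)=0$. By scaling, all input numbers are integers. The instance is trivial if all demand lies at $s$, and otherwise $\mathsf{OPT}\ge1$.

Fix an optimum solution $(S^*,T^*)$ in which $T^*$ is a tree. Write $n=|V(G)|$, $x^+=\max\{x,0\}$, and $\mathsf{conn}(S)=\sum_c\mathsf{dem}(c)\mathrm{dist}(c,S)$. Let $q=\Theta(1/\varepsilon)$ be a sufficiently large integer, and let $R=2^q$.

**Anchors and radii.** We adapt the radii of Mettu and Plaxton [23] so that they also account for reaching the tree. Put $\rho(s)=0$, and for every other facility $f$ put
$$\rho(f)=\sup\Big\{x\ge0:\ \sum_c\mathsf{dem}(c)\,(x-\mathrm{dist}(c,f))^+\le \mathsf{open}(f)+2Mx\Big\}.\tag{1}$$
The sum is convex and piecewise linear in $x$, so $\rho(f)\in[0,\infty]$ can be computed in polynomial time.

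Scan the facilities of finite $\rho$ in nondecreasing order of $\rho$, starting with $s$. Declare $f$ an *anchor* if no earlier anchor is within distance $2\rho(f)$ of it. Let $A$ be the set of anchors, and define
$$B(a)=\{v:\mathrm{dist}(v,a)\le\rho(a)\},\qquad r(v)=\min_{a\in A}\big(\mathrm{dist}(v,a)+2\rho(a)\big).$$
The scan guarantees that
$$r(v)\le \mathrm{dist}(v,f)+4\rho(f)\qquad\text{for every } f\in F.\tag{2}$$

**Lemma 3.** *The following hold.*

1. *We have $\mathrm{dist}(v,S^*)\le r(v)$ for every vertex $v$.*
2. *The balls $B(a)$ for $a\in A$ are pairwise disjoint. Moreover, $r(a)=2\rho(a)$, and $r(c)\ge\rho(a)$ for all $c\in B(a)$.*
3. *Every anchor $a\neq s$ satisfies $\mathsf{dem}(B(a))\ge2M$ and*
$$\sum_{c\in B(a)}\mathsf{dem}(c)\,(\rho(a)-\mathrm{dist}(c,a))=\mathsf{open}(a)+2M\rho(a).$$

*Proof.* Let $a\ne s$ be an anchor and let $D=\mathrm{dist}(a,S^*)$. Opening $a$ and joining it to $S^*$ costs at most $\mathsf{open}(a)+MD$. It saves at least $(D-2\,\mathrm{dist}(c,a))^+$ on each unit of demand at $c$. By optimality, $x=D/2$ satisfies the inequality in (1). Hence $D\le2\rho(a)$, which gives the first assertion.

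Distinct anchors satisfy $\mathrm{dist}(a,a')>2\max\{\rho(a),\rho(a')\}$, which gives the second assertion.

The two sides of the inequality in (1) are equal at $x=\rho(a)$, and just beyond this point the left side is larger. Its slope there is $\mathsf{dem}(B(a))$. This gives the third assertion. ∎

Next, we show that the radii are small on average. The proof gathers demand along a tour of the tree, in the manner of [20, 17].

**Lemma 4.** *We have $\sum_{a\in A}2M\rho(a)\le\sum_c\mathsf{dem}(c)\,r(c)\le72\,\mathsf{OPT}$.*

*Proof.* By Lemma 3, $2M\rho(a)\le\sum_{c\in B(a)}\mathsf{dem}(c)r(c)$ and the balls are disjoint. This proves the first inequality.

For the second, take a closed walk around $T^*$ of length $2\,\mathsf{len}(T^*)$, starting at $s$. List $S^*\setminus\{s\}$ in the order of first visits, and append $s$. Cut this list into blocks, closing a block as soon as its facilities serve demand at least $4M$, or when $s$ is reached. Reassign the clients of each block to its last facility. Less than $4M$ demand moves along any step of the walk, so the connection cost becomes at most $\mathsf{conn}(S^*)+8M\,\mathsf{len}(T^*)$.

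Consider a block with last facility $f$, total demand $m$, and new connection cost $\Lambda$. If $f=s$, then by (2) its clients contribute at most $\Lambda$ to $\sum_c\mathsf{dem}(c)r(c)$. Otherwise $m\ge4M$, and every $x$ admitted in (1) satisfies $mx-\Lambda\le\mathsf{open}(f)+mx/2$. Thus $m\rho(f)\le2(\mathsf{open}(f)+\Lambda)$, and by (2) the block contributes at most $8\,\mathsf{open}(f)+9\Lambda$. Summing over the blocks finishes the proof. ∎

**Layering on magnitudes of the radius.** Let $\tau=1/(qR\cdot\mathsf{dem}(V(G)))$. Choose $\alpha\in\{0,\dots,q-1\}$ and $b\in\{0,\dots,n-1\}$ uniformly and independently, and define the *thresholds*
$$t_j=2^{\alpha}(1+b/n)\,R^j\,\tau\qquad (j=0,1,\dots).$$
Randomness is used only in the analysis, since the algorithm tries all $qn$ choices.

**Lemma 5.** *For $0\le x\le y$, the expected sum of the thresholds lying in $[x,y]$ is at most $(2(y-x)+y/n)/q$. In particular, it is at most $3y/q$.*

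*Proof.* The possible thresholds are the numbers $2^i(1+b'/n)\tau$ with $i\ge0$ and $0\le b'<n$. Each is selected with probability $1/(qn)$. The gap between such a number $t$ and the next one is at least $t/(2n)$. Hence those in $[x,y]$, apart from the largest, add up to at most $2n(y-x)$. ∎

Regard edges as intervals, and extend $r$ to their interior points by the same formula. At a point $x$ of an edge $uv$ we have $r(x)=\min\{r(u)+|ux|,\ r(v)+|xv|\}$. So each edge consists of at most two *slopes*, on which $r$ is monotone and changes at unit rate.

Let $L\ge1$ be the least index with $t_L\ge2\max r$. It is polynomial in $|I|$. Subdivide each edge where its slopes meet and wherever $r$ equals a threshold. New vertices are neither clients nor facilities, so the problem is unchanged, and the graph remains $K_h$-minor-free. We keep $n$ for the original number of vertices. Now every edge $uv$ satisfies
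$$\mathsf{len}(uv)=|r(u)-r(v)|,\tag{3}$$
and no threshold lies strictly between $r(u)$ and $r(v)$.

The *layer* of a vertex $v$ is the least $j$ with $r(v)\le t_j$. The layer of an edge is the larger of the layers of its ends. Let $G_{\le j}$ be the subgraph induced by the vertices of layers at most $j$. Its components are the *$j$-basins*.

Clients are classified slightly differently: $c\in C_j$ if $j$ is the least index with $2r(c)\le t_j$. Define
$$\Gamma=t_0\,\mathsf{dem}(C_0)+\sum_{j\ge1}t_{j-1}\,\mathsf{dem}(C_j).$$
The first term is at most $1/q$, and $t_{j-1}<2r(c)$ for $c\in C_j$. Lemmas 4 and 5 therefore give
$$\mathbb E[\Gamma]=O(\mathsf{OPT}/q).\tag{4}$$

Each layer will yield an instance of the following problem. A *capped instance* $J$ consists of a graph $H$, possibly disconnected, with lengths, demands, facilities and $M$ as before. In addition it has a set $Z$ of *terminals*, a *root* $z_0\in Z$, and a *cap* $\Delta$. A solution is any set $S$ of facilities together with any set $Y$ of edges. Let $k(S,Y)$ be the number of components of $(V(H),Y)$ that meet $S\cup Z$ and avoid $z_0$. The cost is
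$$\mathsf{cost}(S,Y;J)=\mathsf{open}(S)+M\,\mathsf{len}(Y)+2M\Delta\, k(S,Y)+\sum_c\mathsf{dem}(c)\min\{\mathrm{dist}_H(c,S\cup Z),\Delta\}.$$
We postpone the proof of the next lemma to Section 3.

**Lemma 6.** *Let $J$ be a capped instance on a $K_h$-minor-free graph $H$, with cap $R$ and with terminals at pairwise distances greater than $1$. In time $2^{(qR)^{O(1)}}|J|^{O(1)}$ one can find a solution of cost at most $(1+1/q)\,\mathsf{OPT}(J)+2\,\mathsf{dem}(V(H))$.*

For $j=1,\dots,L$, we define a capped instance $J_j$ as follows.

- Its graph $G_j$ is obtained from $G_{\le j}$ by contracting every $(j-1)$-basin to a terminal. The root is the terminal containing $s$.
- The edges of $G_j$ are exactly the edges of layer $j$, and each has at most one terminal end. We add $2t_{j-1}$ to the length of every edge with a terminal end.
- The facilities are those of layer $j$. The clients are those of $C_j$, placed at their images in $G_j$.
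- The cap is $t_j$.

Two lemmas show that these instances can be solved independently. The first assembles their solutions.

**Lemma 7.** *From solutions $(S_j,Y_j)$ of the instances $J_j$, one can compute in polynomial time a solution of $I$ of cost at most $\sum_j\mathsf{cost}(S_j,Y_j;J_j)+\Gamma$.*

*Proof.* We may assume that every component formed by the edges of $Y_j$ in $G_j$ contains a terminal or a vertex of $S_j$. Give each client $c\in C_j$ a *budget* $y_c$. If $j=0$, let $y_c=t_0$. Otherwise, let $y_c$ be $t_{j-1}$ plus the amount that one unit of its demand pays in $J_j$.

Start with $S=\{s\}\cup\bigcup_jS_j$. Every client $c\in C_j$ satisfies at least one of the following:

- (a) $y_c\ge t_j$;
- (b) $y_c\ge\mathrm{dist}(c,S)$;
- (c) $j\ge1$, and some anchor $a'$ with $2\rho(a')\le t_{j-1}$ satisfies $y_c\ge\mathrm{dist}(c,a')+2\rho(a')$.

Indeed, if (a) fails, then $c$ pays in $J_j$ for a path to $S_j$ or to a terminal. If this path meets no terminal, we have (b). Otherwise, its part up to the first terminal is a path in $G$ to a vertex $v$ with $r(v)\le t_{j-1}$. The anchor attaining $r(v)$ gives (c).

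We first make $S$ dense. Scan the anchors in the order of their creation. Let $a$ be the current anchor, let $i$ be its layer, and let $D=\mathrm{dist}(a,S)$ for the current set $S$. If $D\le2\rho(a)$, do nothing. Otherwise add $a$ to $S$. In that case, if $D\le t_i$, also buy a shortest path from $a$ to the previous set $S$, and if $D>t_i$, call $a$ *loose*.

**Claim 1.** *If $a$ is added and $D'=\min\{D,t_i\}$, then*
$$\sum_{c\in B(a)}\mathsf{dem}(c)\,(y_c-\mathrm{dist}(c,a))\ge\mathsf{open}(a)+2MD'.$$

*Proof.* Recall that $t_i$ is the least threshold that is at least $r(a)=2\rho(a)$. We show that $y_c\ge D'-\mathrm{dist}(c,a)$ for every $c\in B(a)\cap C_j$.

In case (a), we have $t_j\ge2r(c)\ge2\rho(a)$, so $y_c\ge t_j\ge t_i$. In case (b), we have $y_c\ge\mathrm{dist}(c,S)\ge D-\mathrm{dist}(c,a)$. In case (c), if $a'$ precedes $a$, then $\mathrm{dist}(a',S)\le2\rho(a')$ already holds and we argue as in case (b). Otherwise $t_{j-1}\ge2\rho(a')\ge2\rho(a)$, so $y_c\ge t_{j-1}\ge t_i$.

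Since $D'\ge2\rho(a)$, Lemma 3 bounds the sum in the claim from below by
$$\sum_{c\in B(a)}\mathsf{dem}(c)(D'-2\,\mathrm{dist}(c,a))=2\big(\mathsf{open}(a)+2M\rho(a)\big)+\mathsf{dem}(B(a))\,(D'-2\rho(a))\ge\mathsf{open}(a)+2MD'.\quad\lrcorner$$

After the scan, every anchor $a$ is within distance $2\rho(a)$ of $S$. Hence
$$\mathrm{dist}(v,S)\le r(v)\qquad\text{for every vertex }v.\tag{5}$$
Consequently $\mathrm{dist}(c,S)\le y_c$ in each of the cases (a)–(c). Let $P$ be the total length of the bought paths, and let $\lambda_j$ be the number of loose anchors in layer $j$. As the balls $B(a)$ are disjoint, Claim 1 yields
$$\mathsf{open}(S)+\mathsf{conn}(S)+MP+2M\sum_jt_j\lambda_j\le\sum_j\mathsf{open}(S_j)+\sum_c\mathsf{dem}(c)\,y_c.\tag{6}$$

It remains to connect $S$. Let $W$ be the subgraph of $G$ formed by $S$, the sets $Y_j$, and the bought paths. For $t\ge0$, group the components of $W$ into classes by repeatedly merging any two at distance at most $t$. Let $\kappa(t)$ be the number of classes that avoid $s$. Kruskal's algorithm connects $W$ by shortest paths of total length $\int_0^\infty\kappa(t)\,dt$.

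Put $k_0=0$ and $k_j=k(S_j,Y_j)$. Let $m_j$ be the number of edges of $Y_j$ with a terminal end.

**Claim 2.** *For every $t\ge0$,*
$$\kappa(t)\le\sum_{i:\,2t_i>t}(k_i+\lambda_i)+\sum_{i\ge 1:\,2t_{i-1}>t}m_i .$$

*Proof.* Let $j\le L$ be the least index with $2t_j>t$, and let $j=L+1$ if there is none.

An added anchor that is not loose lies, together with its path, in the class of an earlier vertex of $S$. So it can be ignored. Each loose anchor of layer at least $j$ accounts for at most one class. For $i>j$, the subgraph of $G$ formed by $S_i$ and $Y_i$ has at most $k_i+m_i$ components, because a component none of whose edges has a terminal end is counted by $k_i$.

We show that the rest of $W$ meets at most $k_j$ classes avoiding $s$, where $k_{L+1}=0$. If $j=0$, only $s$ remains. Otherwise $t\ge2t_{j-1}$, and the rest consists of $S_j$, $Y_j$, and parts of $W$ inside $(j-1)$-basins.

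Let $uv$ be an edge of a $(j-1)$-basin. By (3) and (5), the vertices of $S$ nearest to $u$ and to $v$ are at distance at most
$$r(u)+|r(u)-r(v)|+r(v)=2\max\{r(u),r(v)\}\le t.$$
Moreover, every vertex of the basin is within distance $t$ of $S$. As the basin is connected, all vertices of $W$ in it belong to one class.

For $j=L+1$ the only basin is $G$, and we are done. For $j\le L$, it follows that remaining vertices of $W$ share a class whenever their images share a component of $(V(G_j),Y_j)$. Only $k_j$ of the relevant components avoid the root. ⌟

Integrating Claim 2, we connect $W$ using paths of total length at most $\sum_j2t_j(k_j+\lambda_j)+\sum_{j\ge1}2t_{j-1}m_j$. The terms with $\lambda_j$ are covered by (6). The terms with $k_j$ are the component prices in $J_j$. The terms with $m_j$ are the amounts by which the edges of $Y_j$ were lengthened in $G_j$. Finally, $\sum_c\mathsf{dem}(c)y_c$ exceeds the total client cost in the instances $J_j$ by exactly $\Gamma$. ∎

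The second lemma divides the optimum among the layers.

**Lemma 8.** *We have $\mathbb E\big[\sum_j\mathsf{OPT}(J_j)\big]\le(1+O(1/q))\,\mathsf{OPT}$.*

*Proof.* Let $N_j$ be the number of slopes in $T^*$ on which $r$ takes the value $t_j$. The tree $T^*$ has fewer than $2n$ slopes, and $r(x)\le\mathrm{dist}(x,s)\le\mathsf{len}(T^*)$ at each of its points. Applying Lemma 5 to the range of $r$ on each slope gives
$$\mathbb E\Big[\sum_jt_jN_j\Big]\le4\,\mathsf{len}(T^*)/q.\tag{7}$$

Let $e_j$ be the number of $j$-basins disjoint from $T^*$. Every $j$-basin contains an anchor $a$, because $r$ decreases along a shortest path from any vertex $v$ to the anchor attaining $r(v)$. By Lemma 3, a shortest path $P_a$ from $a$ to $S^*$ has length at most $2\rho(a)\le t_j$, so $r\le4\rho(a)$ along it. If the basin is disjoint from $T^*$, then $P_a$ leaves it, and thus $t_j<4\rho(a)$. Lemmas 4 and 5 give
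$$\mathbb E\Big[M\sum_jt_je_j\Big]\le\frac{12M}{q}\sum_{a\in A}\rho(a)=O(\mathsf{OPT}/q).\tag{8}$$

We now build a solution of $J_j$. Let $S_j$ be the facilities of $S^*$ in layer $j$, and initially let $Y_j$ be the edges of $T^*$ in layer $j$. If such an edge has a terminal end, then $r=t_{j-1}$ at its lower end. A slope contains at most one edge of this kind, so at most $N_{j-1}$ edges of $Y_j$ were lengthened.

Call a vertex of $G_j$ *reached* if it is the image of a vertex of $T^*$. While some terminal is unreached, take an anchor $a$ in its basin. Along $P_a$ we have $r\le2t_{j-1}\le t_j$, so $P_a$ maps to a walk in $G_j$ that ends at a reached vertex. Extract a simple path from this walk and stop it at its first reached vertex. Add this path to $Y_j$ and declare its vertices reached.

The path has original length at most $t_{j-1}$. It has at most twice as many lengthened edges as it has newly reached terminals. Hence all the added paths together have length at most $5t_{j-1}e_{j-1}$ in $G_j$.

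Every component counted by $k(S_j,Y_j)$ now contains the image of a vertex of $T^*$. The path in $T^*$ from that vertex to $s$ must leave $G_{\le j}$. It first does so along an edge whose lower end lies in the component and has $r=t_j$. Different components give different such edges, so $k(S_j,Y_j)\le N_j$.

Finally, let $c\in C_j$. A shortest path from $c$ to $S^*$ has length at most $r(c)$, so $r\le2r(c)\le t_j$ along it. Following its image until it ends or first meets a terminal, we see that $c$ pays at most $\mathrm{dist}(c,S^*)+2t_{j-1}$ per unit of demand.

Each facility and each edge belongs to one layer only. Therefore
$$\sum_j\mathsf{OPT}(J_j)\le\mathsf{OPT}+2\Gamma+M\sum_jt_j\,(4N_j+5e_j),$$
and the lemma follows from (4), (7) and (8). ∎

We can now derive Theorem 1 from Lemma 6. In $J_j$, keep only the shortest of any parallel edges, and divide the lengths, the opening costs and the cap by $t_{j-1}$. The cap becomes $R$, and terminals are at distance more than $2$ from each other. After scaling back, Lemma 6 provides a solution of cost at most $(1+1/q)\mathsf{OPT}(J_j)+2t_{j-1}\mathsf{dem}(C_j)$. Lemma 7 combines these solutions into a solution of $I$ of cost at most
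$$(1+1/q)\sum_j\mathsf{OPT}(J_j)+3\Gamma .$$
By Lemma 8 and (4), this has expectation $(1+O(1/q))\mathsf{OPT}\le(1+\varepsilon)\mathsf{OPT}$. We return the best solution over all choices of $\alpha$ and $b$. Since $qR=2^{O(1/\varepsilon)}$, the running time is as stated.

*Proof of Corollary 2.* For Rent-or-Buy, make every vertex a free facility and let $s$ be the sink. A solution $(S,T)$ yields a tree routing of no greater cost: use a spanning tree of $T$ and a shortest-path forest leading to it. Conversely, by concavity some optimum routing is a tree. Its edges carrying at least $M$ units form a subtree containing $s$, which gives a solution $(S,T)$ of no greater cost.

For Tree VPN Design we use the reduction of [18]. Put $\mathsf{dem}=b^++b^-$ and $M=\min\{b^+(V(G)),b^-(V(G))\}$; the case $M=0$ is trivial. An edge that splits the tree into sides $U$ and $U'$ needs capacity
$$\min\{b^+(U),b^-(U')\}+\min\{b^+(U'),b^-(U)\}=\min\{\mathsf{dem}(U),\mathsf{dem}(U'),M\}.$$
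So the cost of a tree is at most its Rent-or-Buy cost for any sink on it, with equality when the sink is a weighted centroid. It suffices to try all sinks. ∎

Only Lemma 6 is left to prove.

## 3 Dynamic programming for capped instances

### 3.1 Overview

Capped instances tolerate two kinds of error.

First, a small additive error in distances is harmless. Each unit of demand may overpay by a constant, so we can assume that open facilities are more than $1$ apart. The forest then consists of $O(\mathsf{len}(Y))$ paths, and we can afford to lengthen each of them by $O(1/q)$.

Second, a connection may occasionally be lost altogether. Losing a path of the forest costs at most $2MR$, and losing the path of a client costs at most $R$ per unit of demand. So each connection may fail with probability $O(1/(qR))$.

We construct a short list of graphs of bounded treewidth on the vertex set of $H$, such that every nearby pair keeps its distance, up to a small additive error, in almost all of them. We then solve the problem exactly on each graph of the list.

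Additive embeddings into small treewidth were developed in [15, 8, 14, 5]. We need one that adds no vertices, since new vertices could make trees cheaper, and so we include a proof. It is close to the embedding of apex-minor-free graphs in [5]. It also borrows from the metric weak coloring numbers of Bourneuf and Pilipczuk [3] and from the treatment of bounded distances by Dvořák and Lahiri [12].

### 3.2 Proof of Lemma 6

**Tools.** We rely on three known results. Given a linear order on the vertices of a graph, we say that $y$ is *weakly $\ell$-reachable* from $x$ if some path from $x$ to $y$ has at most $\ell$ edges and has $y$ as its least vertex.

- **(T1)** *Shortcut partitions* (Chang et al. [5]). There is a constant $\gamma=\gamma(h)$ with the following property. Let $H$ be a $K_h$-minor-free graph with unique shortest paths, and let $\delta>0$. In polynomial time one can partition $V(H)$ into connected *clusters* of diameter at most $\delta$, so that the following holds in the graph $Q$ obtained by contracting them. For every shortest path $\pi$ of $H$, the clusters of its ends are joined in $Q$ by a path with at most $\gamma\lceil\mathsf{len}(\pi)/\delta\rceil$ edges, all of whose clusters meet $\pi$.
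- **(T2)** *Weak coloring numbers* (van den Heuvel et al. [25]). For a $K_h$-minor-free graph and $\ell\ge1$, one can compute in polynomial time an order in which $O(\ell^{h-1})$ vertices are weakly $\ell$-reachable from each vertex.
- **(T3)** *Baker partitions* (Demaine, Hajiaghayi and Kawarabayashi [11]). For $p\ge2$, the vertices of a $K_h$-minor-free graph can be partitioned in polynomial time into $p$ sets so that deleting any one of them leaves treewidth $O(p)$. In planar graphs, breadth-first layers modulo $p$ suffice.

**Passing to bounded treewidth.**

**Lemma 9.** *Let $H$ be $K_h$-minor-free, let $D\ge1$ and $\delta,\beta\in(0,1)$, and put $\omega=D/(\delta\beta)$. In time $2^{O(\omega)}|H|^{O(1)}$ one can compute graphs $H_1,\dots,H_p$ on $V(H)$, where $p=O(\omega)$, together with tree decompositions of width $O(\omega^h)$, such that:*

1. *the length of every edge $uv$ of $H_i$ is a positive multiple of $\delta$ and is at least $\mathrm{dist}_H(u,v)$;*
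2. *if $\mathrm{dist}_H(u,v)\le D$, then $\mathrm{dist}_{H_i}(u,v)\le\mathrm{dist}_H(u,v)+5\delta$ for all but at most $\beta p$ indices $i$.*

*Proof.* Increase the edge lengths, by at most $\delta$ in total, so that shortest paths become unique. Apply (T1) to obtain $Q$, which is a minor of $H$, and pick a *center* in every cluster. Let $\ell=\lceil\gamma\rceil\cdot\lceil D/\delta+1\rceil$ and $p=\lceil(2\ell+1)/\beta\rceil$. Order $Q$ by (T2), and partition $V(Q)$ into $U_1,\dots,U_p$ by (T3).

Fix $i$. For a cluster $X\notin U_i$, let $\Pi_i(X)$ be the set of centers of the clusters that are weakly $\ell$-reachable from $X$ in $Q-U_i$. We call them the *portals* of $X$. There are $O(\ell^{h-1})$ of them, and they include the center of $X$. In $H_i$, join every vertex of $X$ to every portal of $X$ other than itself. The length of such an edge is the distance in $H$, rounded up to a multiple of $\delta$. Vertices in the clusters of $U_i$ stay isolated. The first property is immediate.

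To bound the treewidth, compute a tree decomposition of $Q-U_i$ of width $O(p)$, which takes time $2^{O(p)}|H|^{O(1)}$ [21]. Replace each bag $\mathcal B$ by $\bigcup_{X\in\mathcal B}\Pi_i(X)$. The clusters that have a given portal induce a connected subgraph of $Q-U_i$, because every suffix of a path witnessing weak reachability is again a witness. Hence the new bags containing this portal form a subtree.

These bags cover all edges between centers. For every other vertex $v$ of a cluster $X\notin U_i$, attach a leaf bag $\{v\}\cup\Pi_i(X)$ to a node whose original bag contained $X$. Add singleton bags for the remaining vertices. This is a tree decomposition of $H_i$ of width $O(p\,\ell^{h-1})$.

For the second property, let $\pi$ be the shortest path from $u$ to $v$ under the increased lengths. Its length is at most $\mathrm{dist}_H(u,v)+\delta$. Let $X^*$ be the least cluster meeting $\pi$, and let $x\in\pi\cap X^*$. Apply (T1) to the subpaths of $\pi$ from $u$ to $x$ and from $v$ to $x$. We obtain two paths in $Q$ ending at $X^*$. Each has at most $\ell$ edges and has $X^*$ as its least vertex.

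Together these paths use at most $2\ell+1\le\beta p$ clusters. Whenever $U_i$ avoids all of them, the center of $X^*$ is a portal of the clusters of both $u$ and $v$. Passing through this center adds at most $2\delta$ to the length of $\pi$, and rounding adds at most another $2\delta$. ∎

Apply Lemma 9 with
$$D=2R,\qquad\delta=\frac1{40q},\qquad\beta=\frac1{16qR}.$$
Let $J^i$ be the instance $J$ with $H$ replaced by $H_i$. A solution of $J^i$ becomes a solution of $J$ when each of its edges is replaced by a shortest path in $H$. This increases neither lengths, nor distances, nor the number of counted components. The next lemma handles the opposite direction.

**Lemma 10.** *For some $i$, we have $\mathsf{OPT}(J^i)\le(1+1/q)\,\mathsf{OPT}(J)+2\,\mathsf{dem}(V(H))$.*

*Proof.* Let $(S,Y)$ be an optimum solution of $J$. Choose a maximal set $X$ with $Z\subseteq X\subseteq S\cup Z$ whose vertices are at pairwise distances greater than $1$. Open only the facilities of $S\cap X$. Every vertex of $S$ is within distance $1$ of $X$, so each unit of demand pays at most $1$ more.

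Consider a component of $(V(H),Y)$ with $x\ge2$ vertices of $X$, and take a minimal subtree spanning them. A closed walk around this subtree visits $x$ vertices that are more than $1$ apart, so the subtree has length at least $x/2$. Cutting it at the vertices of $X$ and at its branching vertices gives at most $2x$ paths. Call the pair of ends of such a path a *link*. Altogether there are at most $4\,\mathsf{len}(Y)$ links, and their distances in $H$ add up to at most $\mathsf{len}(Y)$.

Choose $i$ uniformly at random. For a link $uv$ with $d=\mathrm{dist}_H(u,v)$, buy a shortest path from $u$ to $v$ in $H_i$ if $d\le2R$ and $\mathrm{dist}_{H_i}(u,v)\le d+5\delta$. Otherwise omit the link. An omitted link creates at most one additional component, at price $2MR$. By Lemma 9, the expected cost of the link is at most $M(d+5\delta+2R\beta)$. This also holds when $d>2R$.

In the same way, passing from $H$ to $H_i$ costs each unit of demand at most $5\delta+R\beta\le1$ in expectation. The expected total cost is thus at most
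$$\mathsf{OPT}(J)+2\,\mathsf{dem}(V(H))+4M\,\mathsf{len}(Y)\,(5\delta+2R\beta).$$
The last term equals $M\,\mathsf{len}(Y)/q\le\mathsf{OPT}(J)/q$. ∎

**States and transitions.** The instances $J^i$ are solved by the usual dynamic program for Steiner Tree [6, 7], extended with distance labels. The labels play the role of the predictions and requests of [10]. Our lengths are already discrete, so no rounding errors accumulate.

**Lemma 11.** *Given a tree decomposition of $H_i$ of width $w\ge1$, an optimum solution of $J^i$ can be found in time $(wR/\delta)^{O(w)}|J|^{O(1)}$.*

*Proof.* Add an auxiliary edge of length $2R$ from $z_0$ to every other vertex, and add $z_0$ to every bag. Paying for a component is the same as buying an auxiliary edge. So we may drop the component prices and require $Y$ to connect $S\cup Z$ to $z_0$.

Consider labelings $g\colon V(H)\to\{0,\delta,2\delta,\dots,R\}$. A vertex $v$ is *justified* if $g(v)=R$, or $v\in S\cup Z$, or some edge $uv$ satisfies $g(u)+\mathsf{len}(uv)\le g(v)$. Auxiliary edges are too long to justify any vertex.

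Labels strictly decrease along justifying edges. Hence, if all vertices are justified, then $g(v)\ge\min\{\mathrm{dist}_{H_i}(v,S\cup Z),R\}$ for every $v$. The right-hand side is itself a labeling under which all vertices are justified. It therefore suffices to minimize
$$\mathsf{open}(S)+M\,\mathsf{len}(Y)+\sum_v\mathsf{dem}(v)\,g(v)$$
subject to connectivity and justification, with $g(z_0)=0$.

Use a nice tree decomposition in which every edge is introduced exactly once and the root bag is $\{z_0\}$. For each vertex of a bag, a state records its label, whether it belongs to $S$, and whether it is already justified. The state also records the partition of the bag into components of the edges chosen so far. A part is marked if its component meets $S\cup Z$. There are $(wR/\delta)^{O(w)}$ states, and for each we keep the least cost paid so far. The transitions are as follows.

- When a vertex is introduced, choose its label and decide whether to open it. It forms a new part.
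- When an edge is introduced, update the justification of its ends and decide whether to buy it. Buying it merges the parts of its ends.
- A vertex may be forgotten only if it is justified and is not the last vertex of a marked part. Its opening cost and its label cost are paid at this moment.
- At a join node, combine states that agree on the labels and on $S$. Merge their partitions, and take the union of their marks and of their justifications.

The forgetting rule enforces exactly the two constraints, and every cost is paid once. So the least value at the root is the optimum. ∎

**The algorithm.** Compute $H_1,\dots,H_p$ by Lemma 9 and solve each $J^i$ by Lemma 11. Translate the cheapest of these solutions back to $H$. By Lemma 10, its cost is at most $(1+1/q)\mathsf{OPT}(J)+2\,\mathsf{dem}(V(H))$. The numbers $p$, $w$ and $R/\delta$ are all $(qR)^{O(1)}$, so the running time is $2^{(qR)^{O(1)}}|J|^{O(1)}$. This proves Lemma 6, and with it Theorem 1. ∎
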